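\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\O{{\Omega}}
\def\R{{\mathbb{R}}}
\def\E{{\mathcal{E}}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\wto{\rightharpoonup}
\def\Id{\mathrm{Id}}

\title[Convergence and selection in a non-local equation]{Convergence and selection of the limit measure in a non-local mutation--competition equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the behaviour for large times of the non-negative solutions of
\[
\partial_t u(t,x)=\int_\O m(x,y)[u(t,y)-u(t,x)]\,dy+\Big[a(x)-\int_\O k(y)u(t,y)\,dy\Big]u(t,x)
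\]
in a bounded domain, for a bounded irreducible kernel $m$ which need not be symmetric. Bonnefon, Coville and Legendre proved convergence in $L^2$ when a bounded stationary solution exists. We remove this assumption. If there is an integrable stationary solution $\bar u$, then all solutions converge to it in $L^1$, and those with bounded data converge in every $L^p$ space containing $\bar u$. Otherwise, for continuous $k$, every solution approaches the set of singular stationary measures, and all solutions converge if and only if this set is a single point. For continuous data we give a formula for the only possible limit. When the singular part of this limit is not a single Dirac mass, we show that all these solutions converge if and only if the Gibbs measures of the fitness converge and their partition function is subexponential. Convergence holds for an analytic fitness with interior maxima, and can fail for a smooth one.
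\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with a model for an asexual population whose members carry a trait $x$ in a bounded domain $\O\subset\R^N$. They reproduce at a rate $a$, mutate according to a kernel $m$, and compete for a common resource with a weight $k$. The density $u$ of the population solves
\begin{align}
&\partial_t u(t,x)=\int_\O m(x,y)[u(t,y)-u(t,x)]\,dy+\Big[a(x)-\int_\O k(y)u(t,y)\,dy\Big]u(t,x),\label{eq}\\
&u(0,\cdot)=u_0\quad\text{in }\O.\label{ic}
\end{align}
Since the mutation operator does not regularise, a stationary state of \eqref{eq} may have a singular part, carried by the fittest traits. This phenomenon goes back to Kingman \cite{Ki}, and such states are studied in \cite{BB,Co10,Co13,Gr}.

For symmetric kernels, Bonnefon, Coville and Legendre \cite{BCL} constructed a stationary measure of \eqref{eq}. They proved that it attracts the solutions with bounded data in $L^2(\O)$, provided that it has a bounded density. Related convergence results in the presence of a ground state can be found in \cite{AGK}. In the singular case, weak convergence is stated in \cite{BCL}, without a detailed proof, for a constant kernel and a single fittest trait. For several fittest traits, the simulations of \cite{BCL} suggest that the limit depends on $u_0$.

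The closest later work that we know of is that of Cloez and Gabriel \cite[Theorem 1.2]{CG}. It concerns the replicator form of the equation, with a single fittest trait and a ``house of cards'' kernel, for which the trait of a mutant does not depend on that of its parent. They prove weak convergence in the critical case, and weak convergence in Ces\`aro mean in the singular case. They also allow unbounded trait spaces and obtain rates, two matters which we do not address. The shape of the emerging Dirac mass is described in \cite{DM} for Kingman's model, and in \cite{BDM} for one-dimensional equations with one concentration point, convergence being there a hypothesis. In the absence of mutations, Lorenzi and Pouchol \cite{LP} compute the weights of several limiting Dirac masses by Laplace's method, and oscillations are studied in \cite{BDG}.

We treat here general kernels and arbitrary sets of fittest traits, in all the regimes and without averaging in time.

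\subsection{Main results}
The set $\O$ is open, bounded and connected. We assume that
\begin{equation}\label{hyp1}
a\in C(\bar\O),\quad a>0,\qquad k\text{ is a Borel function on }\bar\O,\quad 0<c_0\le k\le C_0 .
\end{equation}
The kernel $m$ is a Borel function on $\bar\O\times\bar\O$ with $0\le m\le\bar m<\infty$, and
\begin{equation}\label{hyp2}
x\mapsto m(x,\cdot)\ \text{ and }\ y\mapsto m(\cdot,y)\ \text{ are continuous from $\bar\O$ to }L^1(\O).
\end{equation}
With $m_1=m$ and $m_{n+1}(x,y)=\int_\O m(x,z)m_n(z,y)\,dz$, our irreducibility assumption reads
\begin{equation}\label{hyp3}
\inf_{\bar\O\times\bar\O}m_{n_0}>0\quad\text{for some }n_0\ge1 .
\end{equation}
Assumptions \eqref{hyp1}--\eqref{hyp3} are in force throughout. Bounded symmetric Carath\'eodory kernels in the sense of \cite{BCL} satisfy \eqref{hyp2}, and \eqref{hyp3} holds as soon as $m$ has a positive lower bound near the diagonal. The convergence proof in \cite{BCL} uses that $m$ lies between two positive constants, so its setting is covered.

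We identify a function of $L^1(\O)$ with the measure on $\bar\O$ having that density. The total variation norm, which extends the $L^1$ norm, is denoted by $\|\cdot\|$. We set $\la\zeta,\mu\ra=\int\zeta\,d\mu$, and $\wto$ denotes weak convergence against $C(\bar\O)$. We write $f\asymp g$ when $f/g$ lies between two positive constants. An \emph{initial datum} is a non-negative, non-zero element of $L^1(\O)$, and $\omega(u_0)$ is the set of weak cluster points of $u(t)$ as $t\to\infty$. Define
\[
M(x)=\int_\O m(x,y)\,dy,\qquad \sigma=\max_{\bar\O}(a-M),\qquad W=\sigma-(a-M),\qquad\Sigma=\{x\in\bar\O: W(x)=0\},
\]
and
\[
K\mu(x)=\int m(x,y)\,d\mu(y),\qquad L\mu=K\mu-W\mu .
\]
We call $a-M$ the fitness. A \emph{stationary measure} is a finite measure $\mu\ge0$, $\mu\neq0$, on $\bar\O$ such that $(L+\sigma)\mu=\la k,\mu\ra\mu$.

If $1/W\in L^1(\O)$, let $\kappa$ be the spectral radius of the operator $Af=K(f/W)$ on $L^\infty(\O)$. Otherwise, let $\kappa=\infty$. When $\kappa<1$, we put $B\mu=(K\mu)/W$ and
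\begin{equation}\label{HR}
H=\sum_{j\ge0}A^j,\qquad R=\sum_{j\ge0}B^j=\Id+W^{-1}HK,\qquad
\mu[\nu]=\frac{\sigma\,R\nu}{\la k,R\nu\ra}\quad(\nu\ge0,\ \nu\ne0).
\end{equation}
The operator $H$ is bounded on $L^\infty(\O)$, and $R=(\Id-B)^{-1}$ is bounded on measures. The following description of the stationary states is essentially known \cite{BB,Co13,BCL}. We prove it because our assumptions are different.

\begin{proposition}\label{prop-stat}
If $\kappa\ge1$, there is exactly one stationary measure, and it has a density $\bar u\in L^1(\O)$. If $\kappa<1$, the map $\nu\mapsto\mu[\nu]$ is a bijection from the probability measures on $\Sigma$ onto the stationary measures, and the singular part of $\mu[\nu]$ is a positive multiple of $\nu$.
\end{proposition}

Our first result extends \cite[Theorem 1.2]{BCL} to the whole regular regime, with the optimal range of exponents.

\begin{theorem}\label{thm1}
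Assume $\kappa\ge1$. For every initial datum, $u(t)\to\bar u$ in $L^1(\O)$. If $u_0$ is bounded and $1\le p\le\infty$, then
\[
\lim_{t\to\infty}\|u(t)-\bar u\|_{L^p(\O)}=0\quad\text{if and only if}\quad\bar u\in L^p(\O).
\]
\end{theorem}

In the singular regime we take $k$ continuous, so that $\la k,\cdot\ra$ passes to weak limits.

\begin{theorem}\label{thm2}
Assume $\kappa<1$ and $k\in C(\bar\O)$. For every initial datum, $\|\partial_tu(t)\|\to0$, and $\omega(u_0)$ is a non-empty set of stationary measures. Moreover:
\begin{itemize}
\item[(i)] if $\Sigma=\{x_*\}$, then $u(t)\wto\mu[\delta_{x_*}]$ for every initial datum;
\item[(ii)] for $u_0$ in a dense $G_\delta$ set of initial data, for the $L^1$ topology, $\omega(u_0)$ is the set of all stationary measures.
\end{itemize}
\end{theorem}

Hence all solutions converge if and only if the stationary measure is unique. In view of (ii), a rule selecting the limit can only hold for a smaller class of data. For $\kappa<1$ and a bounded initial datum, set
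\[
h=Hu_0,\qquad \ell(t)=\int_\O e^{-tW(x)}\,dx,\qquad \gamma_t=\frac{e^{-tW}}{\ell(t)},\qquad I=\int_0^\infty\ell(t)\,dt=\int_\O\frac{dx}{W(x)}.
\]
We call $\gamma_t$ the Gibbs measures. As in the theory of heavy-tailed densities \cite{CNW,FKZ}, we say that $\ell$ is \emph{subexponential} if
\begin{equation}\label{subexp}
\lim_{t\to\infty}\frac1{\ell(t)}\int_0^t\ell(s)\ell(t-s)\,ds=2I .
\end{equation}
This holds, for instance, when $\ell(t/2)\le C\ell(t)$ for all $t$.

\begin{theorem}\label{thm3}
Assume $\kappa<1$.
\begin{itemize}
\item[(i)] There is a sequence $t_j\to\infty$ such that, for every bounded initial datum,
\[
\big\|u(t_j)-\mu[h\gamma_{t_j}]\big\|\to0 .
\]
\item[(ii)] If $\ell$ is subexponential, then $\|u(t)-\mu[h\gamma_t]\|\to0$ as $t\to\infty$, for every bounded initial datum.
\end{itemize}
\end{theorem}

Part (i) requires nothing of $W$ beyond continuity. After extracting a subsequence, we may assume that $\gamma_{t_j}\wto\gamma$, where $\gamma$ is a probability measure on $\Sigma$ which does not depend on $u_0$.

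\begin{theorem}\label{thm4}
Assume $\kappa<1$ and $k\in C(\bar\O)$, and let $\gamma$ be as above.
\begin{itemize}
\item[(i)] For every initial datum $u_0\in C(\bar\O)$, the measure $\mu[h\gamma]$ belongs to $\omega(u_0)$. It is therefore the only possible weak limit of $u(t)$.
\item[(ii)] Suppose that $\gamma$ is not a Dirac mass. Then all the solutions with data in $C(\bar\O)$ converge weakly if and only if $\gamma_t\wto\gamma$ and $\ell$ is subexponential. In that case the limit is not the same for all data.
\item[(iii)] Suppose that $\gamma=\delta_{x_*}$. Then either all the solutions with bounded data converge weakly to $\mu[\delta_{x_*}]$, or none of them converges. The condition $\gamma_t\wto\delta_{x_*}$ is sufficient for the first alternative, and it is also necessary if $\ell$ is subexponential.
\end{itemize}
\end{theorem}

The criterion in (ii) involves $W$ only. In case (iii), when $\ell$ is not subexponential, we obtain a sufficient condition on $W$ but not a characterisation.

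\subsection{Examples}
\subsubsection{Regular fitness functions}
The usual fitness functions satisfy both conditions of Theorem \ref{thm4}(ii).

\begin{corollary}\label{cor}
Assume $\kappa<1$, $k\in C(\bar\O)$ and $\Sigma\subset\O$. In each of the following cases, $\gamma_t\wto\gamma$, and $u(t)\wto\mu[h\gamma]$ for every initial datum $u_0\in C(\bar\O)$.
\begin{itemize}
\item[(a)] $W$ is real analytic near $\Sigma$.
\item[(b)] $\Sigma=\{x_1,\dots,x_J\}$ and $W(x_i+z)\sim W_i(z)$ as $z\to0$, where $W_i$ is continuous, positive outside the origin and positively homogeneous of degree $\alpha_i>0$. In this case $\gamma$ is proportional to
\[
\sum_{i:\ \alpha_i=\max_j\alpha_j}\Big(\int_{\R^N}e^{-W_i(z)}\,dz\Big)\delta_{x_i}.
\]
\end{itemize}
\end{corollary}

For $m\equiv\rho$ and $k\equiv1$ everything is explicit. We have $W=\max a-a$ and $\kappa=\rho I$. If $\kappa<1$ and $\nu$ is a probability measure, then
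\[
h=u_0+\frac{\rho}{1-\kappa}\int_\O\frac{u_0}{W},\qquad \mu[\nu]=\sigma\Big(\frac\rho W\,dx+(1-\kappa)\nu\Big).
\]
Consider the example simulated in \cite{BCL}. There $\O$ is the disc of radius $1/4$ centred at the origin, and $W=\prod_{i=1}^4|x-x_i|^{1/2}$, the $x_i$ being $(\pm0.1,0)$ and $(0,\pm0.1)$. For $\rho<1/I$ and any continuous initial datum, we get
\[
u(t)\wto\sigma\Big(\frac\rho W\,dx+(1-\kappa)\sum_{i=1}^4\frac{h(x_i)}{h(x_1)+\dots+h(x_4)}\,\delta_{x_i}\Big).
\]
This proves the dependence on $u_0$ observed in \cite{BCL}. The simulations there display one or two Dirac masses when $u_0$ vanishes at the other maxima. The formula shows that all four are present, the remaining weights being of order $\rho$.

\subsubsection{Irregular fitness functions}
Each of the two conditions of Theorem \ref{thm4}(ii) can fail while the other holds, and analyticity cannot be replaced by smoothness in Corollary \ref{cor}.

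\begin{proposition}\label{prop-ex}
Let $k\equiv1$ and $m\equiv\rho$.
\begin{itemize}
\item[(a)] For $\O=(-2,2)^3$, there is a positive $a\in C^\infty(\bar\O)$ such that $\ell$ is subexponential and, for all small $\rho>0$, no solution with a bounded initial datum converges weakly.
\item[(b)] For $\O=(-2,2)$, there is a positive $a\in C(\bar\O)$ such that $\gamma_t\wto\frac12(\delta_{-1}+\delta_1)$ and, for all small $\rho>0$, some solution with a continuous initial datum does not converge weakly.
\end{itemize}
\end{proposition}

\subsection{Outline}
Section \ref{s-spec} is devoted to the operator $L$ and its semigroup, for which we prove a ratio limit estimate. In Section \ref{s-est} we reduce \eqref{eq} to this semigroup and establish the estimates needed in the critical and singular regimes. The main results are proved in Section \ref{s-proofs}, and the examples of Proposition \ref{prop-ex} are constructed in the appendix.

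\section{Spectral properties of the linear operator}\label{s-spec}

This section only uses the assumptions on $m$ and the fact that $W$ is continuous with minimum $0$. Its results thus remain true if $m(x,y)$ is replaced by $m(y,x)$ and $W$ is left unchanged. The letters $c$ and $C$ denote positive constants which may vary from line to line.

The operator $L$ is bounded on finite measures, on $L^1(\O)$ and on $L^\infty(\O)$. Set
\[
S_t=e^{tL},\qquad E_t=e^{-tW},\qquad Z(t)=\|S_t1\| .
\]
We shall use Duhamel's formulas
\begin{equation}\label{duhamel}
S_t=E_t+\int_0^tE_{t-s}KS_s\,ds=E_t+\int_0^tS_{t-s}KE_s\,ds
\end{equation}
and their iterate
\begin{equation}\label{dyson}
S_t=E_t+\sum_{n\ge1}\int_{s_i\ge0,\ s_0+\dots+s_n=t}E_{s_0}KE_{s_1}\cdots KE_{s_n}\,ds_1\cdots ds_n .
\end{equation}
In particular $S_t\ge E_t\ge0$, so that $Z\ge\ell$, and $Z(t+s)\asymp Z(t)$ when $s\geq 0$ stays bounded.

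We have $\sup|K\mu|\le\bar m\|\mu\|$. By \eqref{hyp2}, $K$ maps $L^\infty(\O)$ into $C(\bar\O)$, hence by density it maps $L^1(\O)$ into $C(\bar\O)$. Also by \eqref{hyp2}, the map $y\mapsto m(\cdot,y)\in L^1(\O)$ is a uniform limit of finite sums $\sum_i\chi_i(y)m(\cdot,y_i)$ with $\chi_i$ continuous. Therefore
\begin{equation}\label{compact}
\mu_j\wto\mu\quad\Longrightarrow\quad\|K\mu_j-K\mu\|\to0 .
\end{equation}
It follows that $L$ and $S_t$ are sequentially weakly continuous. When $\kappa<1$, the same is true of $B$ and $R$, because the functions $K\mu_j$ are uniformly bounded and $1/W$ is integrable.

\begin{lemma}\label{lem-growth}
There are constants $c_*,C_*>0$ and $\lambda\ge0$ such that, for every measure $\mu\ge0$, $\mu\neq0$,
\begin{gather}
e^{-W}\mu+2c_*\|\mu\|\le S_1\mu\le e^{-W}\mu+C_*\|\mu\|,\label{harnack}\\
\lim_{t\to\infty}\tfrac1t\log\|S_t\mu\|=\lambda.\label{growth}
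\end{gather}
Moreover, for $t\ge1$, and with $c$ independent of $\mu$ and $t$,
\begin{equation}\label{KS}
c\|S_t\mu\|\le KS_t\mu\le\bar m\|S_t\mu\|,\qquad \|S_t\mu\|\ge c\|\mu\|Z(t).
\end{equation}
\end{lemma}

\begin{proof}
For $t=1$, the $n$-th term of \eqref{dyson} applied to $\mu$ lies between $e^{-\|W\|_\infty}K^n\mu/n!$ and $K^n\mu/n!$. Since $K^{n_0}\mu\ge c\|\mu\|$ and $K^n\mu\le\bar m^n|\O|^{n-1}\|\mu\|$, we get \eqref{harnack}. Next, $c\le K^{n_0}1\le CK1$, so that $KS_t\mu\ge2c_*\|S_{t-1}\mu\|K1\ge c\|S_t\mu\|$. Also $\|S_t\mu\|\ge2c_*\|\mu\|Z(t-1)$. This proves \eqref{KS}.

Taking $\mu=S_s1$ in \eqref{KS} gives $Z(t+s)\ge cZ(t)Z(s)$ for $s,t\ge1$. By Fekete's lemma, $\frac1t\log Z(t)$ has a limit $\lambda\le\|L\|$. For every $\eps>0$ we have
\begin{equation}\label{heavy}
Z(t)\ge\ell(t)\ge|\O\cap\{W<\eps\}|\,e^{-\eps t},
\end{equation}
hence $\lambda\ge0$. Finally, \eqref{duhamel} gives $\|S_t\mu\|\le\|\mu\|(1+\bar m\int_0^tZ)$, which together with \eqref{KS} yields \eqref{growth}.
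\end{proof}

The next lemma says that, whatever the regime, $S_t\mu$ becomes an approximate eigenvector in total variation. The idea of the proof, a large deviation bound for the number of steps, is that of the ratio limit theorems for Markov chains; see \cite{KO}.

\begin{lemma}\label{lem-ratio}
Let $\mu\ge0$, $\mu\ne0$. There is a function $\eps_\mu(t)$, tending to $0$ as $t\to\infty$, such that
\[
\|(L-\lambda)S_t\nu\|\le\eps_\mu(t)\|S_t\mu\|\qquad\text{whenever }0\le\nu\le\mu .
\]
\end{lemma}

\begin{proof}
Let $b=\|W\|_\infty+1$, $P=L+b\ge0$ and $r=\lambda+b$. By \eqref{growth},
\[
F(t):=\sum_{j\ge0}\frac{t^j}{j!}\|P^j\mu\|=e^{bt}\|S_t\mu\|=e^{rt+o(t)} .
\]
Let $J_t$ be a random integer equal to $j$ with probability $t^j\|P^j\mu\|/(j!F(t))$. For fixed $\theta>0$,
\[
\mathbb E\,e^{\pm\theta(J_t-rt)}=e^{\mp\theta rt}\,\frac{F(te^{\pm\theta})}{F(t)}=\exp\big(rt(e^{\pm\theta}-1\mp\theta)+o(t)\big).
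\]
By Jensen's inequality, $\theta\,\mathbb E|J_t-rt|\le rt(e^\theta-1-\theta)+o(t)$. As $\theta$ is arbitrary, $\eps_\mu(t):=\mathbb E|J_t/t-r|$ tends to $0$. To conclude, we write
\[
e^{bt}(L-\lambda)S_t\nu=(P-r)e^{tP}\nu=\sum_{j\ge0}\Big(\frac jt-r\Big)\frac{t^j}{j!}P^j\nu
\]
and use $\|P^j\nu\|\le\|P^j\mu\|$.
\end{proof}

Let $\E$ be the set of probability measures $\pi$ on $\bar\O$ such that $L\pi=\lambda\pi$. By Lemma \ref{lem-ratio} and the weak continuity of $L$,
\begin{equation}\label{cluster}
\text{every weak cluster point of $S_t\mu/\|S_t\mu\|$ as $t\to\infty$ belongs to }\E .
\end{equation}
In particular $\E$ is not empty. By \eqref{growth}, $\lambda$ is the only eigenvalue of $L$ having a non-negative eigenmeasure.

\begin{proposition}\label{prop-eigen}
If $\kappa\ge1$, then $\E=\{\varphi\}$, where $\varphi\in L^1(\O)$ and $\varphi\asymp1/(\lambda+W)$. If $\kappa<1$, then $\lambda=0$, and $\E$ consists of the measures $R\nu/\|R\nu\|$, where $\nu$ is a probability measure on $\Sigma$.
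\end{proposition}

\begin{proof}
Let $\pi\in\E$, $V=\lambda+W$ and $g=K\pi$. By \eqref{KS}, $g\asymp1$. The equation $V\pi=g\,dx$ shows that $V>0$ almost everywhere in $\O$, that $1/V\in L^1(\O)$, and that
\[
\pi=\frac gV\,dx+\nu,
\]
where $\nu$ is the restriction of $\pi$ to $\{V=0\}$.

Suppose that $\nu=0$. Then either $\kappa=\infty$, or $g=K(g/V)\le Ag$. In both cases $\kappa\ge1$. Suppose now that $\nu\ne0$. Then $\lambda=0$ and $g=Ag+K\nu$. Iterating,
\[
g\ge A^{n_0}g+A^{n_0-1}K\nu\ge A^{n_0}g+\|W\|_\infty^{1-n_0}K^{n_0}\nu\ge A^{n_0}g+cg ,
\]
so that $\kappa<1$. Thus $\nu=0$ if and only if $\kappa\ge1$.

Assume $\kappa\ge1$. Let $\pi_1=g_1/V$ and $\pi_2=g_2/V$ belong to $\E$, and let $\theta=\operatorname{ess\,inf}g_1/g_2$. If $\pi_1-\theta\pi_2$ were not zero, it would be a non-negative eigenmeasure, and we would have $g_1-\theta g_2\asymp1$. This contradicts the choice of $\theta$. Hence $\pi_1=\theta\pi_2$ and $\theta=1$.

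Assume $\kappa<1$. Every $\pi\in\E$ satisfies $\pi=B\pi+\nu$, that is, $\pi=R\nu$, with $\nu$ carried by $\Sigma$. Conversely, if $\nu$ is carried by $\Sigma$, then $WR\nu=W\nu+WBR\nu=KR\nu$.
\end{proof}

\section{A priori estimates}\label{s-est}

\subsection{Reduction to the linear equation}
Set $\Lambda=\sigma+\lambda$. Since $(L+\sigma)1=a$, we have $Z'\ge(\min a-\sigma)Z$, and so $\Lambda\ge\min a>0$. As is classical, the unique solution of \eqref{eq}--\eqref{ic} in $C^1([0,\infty);L^1(\O))$ is
\[
u(t)=\frac{e^{\sigma t}S_tu_0}{1+\int_0^te^{\sigma s}\la k,S_su_0\ra\,ds}.
\]
With $\Gamma(t)=\la k,u(t)\ra$, we can therefore write
\begin{equation}\label{upi}
u(t)=\Gamma(t)\frac{\pi_t}{\la k,\pi_t\ra},\qquad\text{where }\pi_t=\frac{S_tu_0}{\|S_tu_0\|}.
\end{equation}

\begin{lemma}\label{lem-Gamma}
For every initial datum, $\Gamma(t)\to\Lambda$ and $\|\partial_tu(t)\|\to0$.
\end{lemma}

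\begin{proof}
Equation \eqref{eq} reads $\partial_tu=(L-\lambda)u+(\Lambda-\Gamma)u$. By Lemma \ref{lem-ratio} and \eqref{hyp1}, $\|(L-\lambda)u\|=o(\Gamma)$. Hence $\Gamma'=\Gamma(\Lambda+o(1)-\Gamma)$, that is, $(1/\Gamma)'=1-(\Lambda+o(1))/\Gamma$. This gives $\Gamma\to\Lambda$, and the second assertion follows.
\end{proof}

\subsection{An $L^p$ estimate in the critical regime}
When $\kappa\ge1$ and $\lambda=0$, the eigenfunction $\varphi$ is unbounded and $Z(t)$ may tend to $0$. We need to control $S_t1$ relative to its own mass.

\begin{proposition}\label{prop-Lp}
Assume $\kappa\ge1$, $\lambda=0$ and $\varphi\in L^p(\O)$, with $1<p<\infty$. There are a constant $C$ and functions $z_n\ge0$, with $\|z_n\|_p\to0$, such that
\[
\frac{S_n1}{Z(n)}\le C\varphi+z_n\qquad\text{for all integers }n\ge0 .
\]
\end{proposition}

\begin{proof}
Recall that $\varphi\asymp1/W$, and set $v_n=S_n1$. If a linear operator $X$ satisfies $e^{-W}f+c\|f\|\le Xf\le e^{-W}f+C\|f\|$ for all $f\ge0$, then, by induction and uniformly in $n$,
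\begin{equation}\label{mixture}
X^n1\asymp e^{-nW}+\sum_{i=0}^{n-1}\|X^i1\|\,e^{-(n-1-i)W}.
\end{equation}

\begin{claim}\label{claim1}
There is a constant $C$ such that $Z(n)\le CZ(i)$ for all integers $n\ge i\ge0$.
\end{claim}

Let $S_t^*$ be the semigroup associated with the transposed kernel and the same $W$. Then $\|S_t^*1\|=Z(t)$, so transposition does not change $\lambda$. It does not change $\kappa$ either, since it preserves the integrals $\int W^{-1}A^j1$, and
\[
\|A^{j+1}1\|_\infty\le\bar m\int W^{-1}A^j1\le C\|A^j1\|_\infty .
\]
By Proposition \ref{prop-eigen}, there is thus a function $\psi\asymp\varphi$ with $S_t^*\psi=\psi$. For bounded $f$, the Cauchy--Schwarz inequality for the positive operator $S_t$ gives $(S_tf)^2\le\varphi\,S_t(f^2/\varphi)$. We obtain the relative entropy inequality (compare \cite{MMP})
\[
\int(S_tf)^2\,\frac\psi\varphi\le\int\psi\,S_t\Big(\frac{f^2}\varphi\Big)=\int f^2\,\frac\psi\varphi .
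\]
Hence $\|v_n\|_2\le C\|v_i\|_2$ for $n\ge i$. On the other hand, \eqref{mixture} applies to $S_1$ and to $S_1^*$ with the same right-hand side, so that $S_n^*1\asymp v_n$. Therefore $Z(2n)=\int v_n\,S_n^*1\asymp\|v_n\|_2^2$. Since $Z(n+1)\asymp Z(n)$, the claim follows.

\smallskip
We now use the splitting technique of \cite{Nu}. Let $Yf=S_1f-c_*\int_\O f$ and $\tau_j=Y^j1$. By \eqref{harnack}, $Y$ is positive and satisfies \eqref{mixture}. From $\varphi=Y\varphi+c_*$ we get
\begin{equation}\label{phisum}
\varphi=Y^n\varphi+c_*\sum_{j<n}\tau_j .
\end{equation}
In particular $\sum_j\|\tau_j\|<\infty$, and by \eqref{mixture} the $\tau_j$ are uniformly bounded. The identity $Y^n=e^{-nW}+\sum_{j<n}Y^j(Y-e^{-W})e^{-(n-1-j)W}$ shows that, for $0\le f\in L^1(\O)$,
\[
Y^nf\le e^{-nW}f+C\sum_{j<n}\|e^{-(n-1-j)W}f\|\,\tau_j .
\]
Since $W>0$ almost everywhere and $\sum_ne^{-nW}\le C/W$, we deduce that
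\begin{equation}\label{Ybounds}
Y^nf\le e^{-nW}f+C\|f\|\varphi,\qquad\|Y^nf\|\to0,\qquad\sum_{n\ge0}\|Y^nf\|\le C\int\frac fW .
\end{equation}
Consequently $\varphi=c_*\sum_{j\ge0}\tau_j$, and the numbers $\eps_n=c_*\sum_{j\ge n}\|\tau_j\|$ decrease from $1$ to $0$ and satisfy $\eps_n\le C\int\tau_n/W$.

\begin{claim}\label{claim2}
The sequence $\delta_n=\eps_n\max_{j\le n}\|\tau_j\|_p/\|\tau_j\|$ tends to $0$.
\end{claim}

By \eqref{mixture}, $\tau_j\asymp F_j$ uniformly in $j$, where $F_j$ is a non-increasing function of $W$. We apply Chebyshev's inequality for similarly ordered functions to $F_j^{p-1}$ and $1/W$, with the measure $F_j\,dx$, and then H\"older's inequality:
\[
\int F_j^p\int\frac{F_j}W\le\int F_j\int\frac{F_j^p}W\le\|F_j\|\,\|F_j\|_p^{p-1}\,\|F_j/W\|_p .
\]
It follows that $\eps_j\|\tau_j\|_p/\|\tau_j\|\le C\|\tau_j/W\|_p$. The right-hand side tends to $0$, because $1/W\in L^p(\O)$ while the $\tau_j$ are uniformly bounded and tend to $0$ in $L^1(\O)$. Since $\eps_n$ decreases to $0$, the claim follows.

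\smallskip
We can now conclude. From $v_{n+1}=Yv_n+c_*Z(n)$ we obtain, for $0\le i\le n$,
\begin{equation}\label{renewal}
v_n=Y^{n-i}v_i+c_*\sum_{j<n-i}Z(n-1-j)\,\tau_j .
\end{equation}
Given $n$, let $i=i(n)$ be the largest integer at which $Z$ attains its minimum over $\{0,\dots,n\}$. Formula \eqref{renewal} between the times $0$ and $i$ gives
\[
v_i=c_*Z(i)\sum_{j<i}\tau_j+r_i,\qquad r_i=\tau_i+c_*\sum_{j<i}\big(Z(i-1-j)-Z(i)\big)\tau_j .
\]
Integrating the first identity, we find $\int r_i=Z(i)\eps_i$. By the choice of $i$, the function $r_i$ is a combination of $\tau_0,\dots,\tau_i$ with non-negative coefficients. Hence $\|r_i\|_p\le Z(i)\delta_i$. Moreover $v_i\le Z(i)\varphi+r_i$. Inserting this in \eqref{renewal}, and using \eqref{Ybounds} and Claim \ref{claim1}, we get
\[
v_n\le e^{-(n-i)W}r_i+CZ(i)\varphi .
\]
Since $Z(n)\ge Z(i)$, the required bound holds with $z_n=e^{-(n-i)W}r_i/Z(i)$. The sequence $i(n)$ is non-decreasing. If it tends to infinity, then $\|z_n\|_p\to0$ by Claim \ref{claim2}. Otherwise it is eventually constant, and $\|z_n\|_p\to0$ by dominated convergence.
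\end{proof}

\subsection{Estimates in the singular regime}
In this subsection $\kappa<1$, so that $\lambda=0$ and $\Lambda=\sigma$. Integrating \eqref{dyson} in time, we find that for bounded $f\ge0$,
\begin{equation}\label{green}
\int_0^\infty S_sf\,ds=\frac{Hf}W,\qquad Hf-f=\int_0^\infty KS_sf\,ds=K\Big(\frac{Hf}{W}\Big) .
\end{equation}
In particular $Z$ is integrable and $Hf-f$ is continuous. Since $Hf-f=HAf$, we also have
\begin{equation}\label{Hf}
0\le Hf-f\le C\int_\O\frac fW .
\end{equation}
If $f\ne0$, then $Hf\ge A^{n_0}f$ has a positive lower bound.

By \eqref{heavy}, $\gamma_t(\{W\ge2\eps\})\to0$ for every $\eps>0$. Thus the cluster points of $\gamma_t$ are carried by $\Sigma$, and $-\ell'/\ell=\la W,\gamma_t\ra\to0$. It follows that $\ell(t-T)/\ell(t)\to1$ for each fixed $T$.

We split Duhamel's formula according to whether the last mutation took place early, late, or at an intermediate time.

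\begin{lemma}\label{lem-dec}
There is a function $T=T(t)\le t/2$, with $T(t)\to\infty$ and $\ell(t-T(t))/\ell(t)\to1$, such that the operator
\[
G_tf=\int_{T}^{t-T}E_{t-s}KS_sf\,ds
\]
satisfies, uniformly in $0\le f\le1$,
\begin{equation}\label{dec}
\big\|(\Id-B)S_tf-E_tHf-G_tf\big\|=o(Z(t)) .
\end{equation}
\end{lemma}

\begin{proof}
First let $T$ be fixed and $t>2T$. By \eqref{duhamel}, the quantity to be estimated is the norm of
\[
\Big(\int_0^TE_{t-s}KS_sf\,ds-E_t(Hf-f)\Big)+\Big(\int_0^TE_sKS_{t-s}f\,ds-BS_tf\Big).
\]
By \eqref{green} and the bound $KS_sf\le\bar mZ(s)$, the first term has norm at most
\[
\bar m\big(\ell(t-T)-\ell(t)\big)\int_0^\infty Z+\bar m\,\ell(t)\int_T^\infty Z .
\]
Since $B=\int_0^\infty E_sK\,ds$, the second term has norm at most
\[
\bar mI\sup_{0\le s\le T}\|S_{t-s}f-S_tf\|+\bar mZ(t)\int_T^\infty\ell .
\]
The supremum is at most $\int_{t-T}^t\|LS_sf\|\,ds$, which is $o(Z(t))$ uniformly in $f$, by Lemma \ref{lem-ratio} with $\mu=1$. As $\ell\le Z$, the total is at most $Z(t)\big(2\bar m\int_T^\infty Z+o(1)\big)$. It remains to let $T$ tend to infinity slowly enough with $t$.
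\end{proof}

From now on $T$ stands for $T(t)$. Let
\[
d(t)=\frac{\|G_t1\|}{Z(t)}\in[0,1].
\]
We apply $R$ to \eqref{dec}. Since $0\le G_tf\le G_t1$ and $R\ge\Id$, we obtain
\begin{gather}
\|S_tf-RE_tHf\|\le\big(Cd(t)+o(1)\big)Z(t)\qquad(0\le f\le1),\label{upper}\\
Z(t)-\|RE_tH1\|\ge\big(d(t)-o(1)\big)Z(t).\label{lower}
\end{gather}

The next lemma is an operator version of the theorems of Rudin \cite{Ru}, Foss and Korshunov \cite{FK}, and Denisov, Foss and Korshunov \cite{DFK} on lower limits for heavy-tailed random sums. The use of truncated submultiplicative weights is borrowed from these works.

\begin{lemma}\label{lem-liminf}
We have $\liminf_{t\to\infty}d(t)=0$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{lower}, there are $\delta>0$ and $t_0$ such that
\begin{equation}\label{contra}
Z(t)-\|RE_tH1\|\ge\delta\,\ell(t)\qquad\text{for }t\ge t_0 .
\end{equation}
Fix a small $\eta>0$. For $\eps>0$ and $b\ge1$, let $q(t)=\min(e^{\eps t},b)-1$. By \eqref{heavy}, the integral $\int_0^\infty q\ell$ increases continuously from $0$ to $\infty$ with $b$. We choose $b=b(\eps)$ so that it equals $\eta$. The function $Q=\int_0^\infty q(t)e^{-tW}dt$ then satisfies $\|Q\|=\eta$, and the operator $A'f=K(Qf)$ has norm at most $\bar m\eta$ on $L^\infty(\O)$.

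Since $1+q(s+t)\le(1+q(s))(1+q(t))$, formula \eqref{dyson} gives
\[
\int_0^\infty(1+q(t))S_t1\,dt\le\Big(\frac1W+Q\Big)\sum_{n\ge0}(A+A')^n1=\Big(\frac1W+Q\Big)\sum_{j\ge0}H(A'H)^j1 .
\]
We subtract $\int_0^\infty S_t1\,dt=H1/W$ and use \eqref{HR}:
\[
\int_0^\infty q(t)S_t1\,dt\le QH1+W^{-1}HK(QH1)+O(\eta^2)=R(QH1)+O(\eta^2).
\]
Here $O(\eta^2)$ is meant in $L^1(\O)$ and is uniform in $\eps$. By positivity, $\|R(QH1)\|=\int_0^\infty q(t)\|RE_tH1\|\,dt$. Therefore
\[
\int_0^\infty q(t)\big(Z(t)-\|RE_tH1\|\big)\,dt\le C\eta^2 .
\]
By \eqref{contra}, the left-hand side is at least $\delta\eta-C(e^{\eps t_0}-1)$. Letting $\eps\to0$, we get $\delta\le C\eta$, which is false for small $\eta$.
\end{proof}

\begin{lemma}\label{lem-subexp}
We have $d(t)\to0$ if and only if $\ell$ is subexponential. This is the case if $\ell(t/2)\le C\ell(t)$ for all $t$.
\end{lemma}

\begin{proof}
Let $\Delta(t)=\int_T^{t-T}\ell(s)\ell(t-s)\,ds$. By the choice of $T$, we have $\int_0^T\ell(s)\ell(t-s)\,ds\sim I\ell(t)$. So \eqref{subexp} is equivalent to $\Delta=o(\ell)$. The last assertion follows from $\Delta(t)\le2\ell(t/2)\int_T^\infty\ell$.

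Assume that $d\to0$. Then \eqref{upper} with $f=1$ gives $Z\le C\ell$ for large $t$. By \eqref{KS}, $KS_s1\ge c\,\ell(s)$ for $s\ge1$. Hence $c\Delta(t)\le\|G_t1\|=o(\ell(t))$.

Conversely, assume that $\Delta=o(\ell)$. The function $\chi=H1\ge1$ satisfies $A\chi=\chi-1\le\theta\chi$ for some $\theta<1$. Let
\[
g_t=KS_t1,\qquad D(t)=\sup_{0\le s\le t}\frac{\|g_s/\chi\|_\infty}{\ell(s)} .
\]
By \eqref{duhamel}, $g_t=KE_t1+\int_0^tKE_{t-s}g_s\,ds$. Splitting the integral at $T$ and $t-T$, we get
\[
g_t\le\bar m\ell(t)+\bar m^2\ell(t-T)\int_0^\infty Z+CD(t)\Delta(t)+D(t)\ell(t-T)\,\theta\chi .
\]
There are thus $\theta'<1$ and $t_0$ such that $\|g_t/\chi\|_\infty/\ell(t)\le C+\theta'D(t)$ for $t\ge t_0$. Hence $D(t)\le\max\{D(t_0),C+\theta'D(t)\}$, and $D$ is bounded. It follows that $\|G_t1\|\le C\Delta(t)=o(Z(t))$.
\end{proof}

\section{Proofs}\label{s-proofs}

\subsection{Stationary states and the regular regime}

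\begin{proof}[Proof of Proposition \ref{prop-stat}]
A stationary measure is a non-negative eigenmeasure of $L$ with eigenvalue $\la k,\mu\ra-\sigma$, which must equal $\lambda$. Since $\Lambda>0$, the stationary measures are exactly the measures $\Lambda\pi/\la k,\pi\ra$ with $\pi\in\E$. We conclude by Proposition \ref{prop-eigen}, noting that for $\kappa<1$ the set $\Sigma\cap\O$ is negligible and $R\nu-\nu\in L^1(\O)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{cluster} and Proposition \ref{prop-eigen}, $\pi_t\wto\varphi$. By Lemma \ref{lem-ratio} and \eqref{compact},
\[
(\lambda+W)\pi_t=K\pi_t+o(1)\longrightarrow K\varphi=(\lambda+W)\varphi\qquad\text{in }L^1(\O).
\]
As $\lambda+W>0$ almost everywhere, $\pi_t\to\varphi$ in measure. These functions are probability densities, so the convergence holds in $L^1(\O)$ by Scheff\'e's lemma. By \eqref{upi} and Lemma \ref{lem-Gamma}, $u(t)$ tends to $\bar u=\Lambda\varphi/\la k,\varphi\ra$ in $L^1(\O)$.

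Let now $u_0$ be bounded. Then each $u(t)$ is bounded, so convergence in $L^p(\O)$ requires $\bar u\in L^p(\O)$. For the converse we distinguish two cases.

Suppose that $\lambda>0$. Then $\bar u$ is bounded, and $w=u-\bar u$ solves
\[
\partial_tw+(W+\Gamma-\sigma)w=Kw+(\Lambda-\Gamma)\bar u .
\]
The right-hand side tends to $0$ in $L^\infty(\O)$, and $W+\Gamma-\sigma\ge\lambda/2$ for large $t$. Hence $\|w(t)\|_\infty\to0$.

Suppose that $\lambda=0$. Then $\bar u\asymp1/W$ is unbounded, so we may assume that $\bar u\in L^p(\O)$ with $1<p<\infty$. For $n-1\le t\le n$ and $n\ge2$, we have $S_tu_0\le CS_n1$, and $\|S_tu_0\|\ge cZ(n)$ by \eqref{KS}. Proposition \ref{prop-Lp} then gives $u(t)\le C(\varphi+z_n)$, so that
\[
|u(t)-\bar u|\le\min\{|u(t)-\bar u|,C\varphi\}+Cz_n .
\]
Both terms tend to $0$ in $L^p(\O)$, the first one by dominated convergence.
\end{proof}

\subsection{Long time behaviour in the singular regime}

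\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{upi}, Lemma \ref{lem-Gamma} and the continuity of $k$, the set $\omega(u_0)$ consists of the measures $\sigma\pi/\la k,\pi\ra$, where $\pi$ is a cluster point of $\pi_t$. Together with \eqref{cluster} and Proposition \ref{prop-stat}, this proves everything except (ii).

The set of initial data is open in the positive cone of $L^1(\O)$, so it is a Baire space. Let $\operatorname{dist}$ be a metric for the weak convergence of probability measures on $\bar\O$. For $\pi\in\E$ and $j\ge1$, the set
\[
\mathcal O_{\pi,j}=\{u_0:\ \operatorname{dist}(\pi_t,\pi)<1/j\text{ for some }t>j\}
\]
is open. Let us show that it is dense. Take a bounded initial datum $f$ and $\eps>0$. We have $S_t(f+\eps\pi)=S_tf+\eps\pi$, and $t\mapsto\|S_tf\|$ is integrable. So there is a time $t>j$ at which $S_t(f+\eps\pi)$, once normalised, is at distance less than $1/j$ from $\pi$. Now $\pi$ is a weak limit of probability densities $f_n$ on $\O$, and $S_t$ is weakly continuous. Hence $f+\eps f_n\in\mathcal O_{\pi,j}$ for large $n$, and this datum is at distance $\eps$ from $f$.

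We intersect the sets $\mathcal O_{\pi,j}$ over all $j$, and over all $\pi$ in a countable dense subset of $\E$. For $u_0$ in this dense $G_\delta$ set, the cluster points of $\pi_t$ form a closed and dense subset of $\E$, that is, all of $\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For non-zero $f,g\ge0$, assumption \eqref{hyp1} gives
\[
\Big\|\frac f{\la k,f\ra}-\frac g{\la k,g\ra}\Big\|\le C\,\frac{\|f-g\|}{\|f\|}.
\]
Take $f=S_tu_0$ and $g=RE_th$. By \eqref{upper}, \eqref{KS}, \eqref{upi} and Lemma \ref{lem-Gamma},
\[
\big\|u(t)-\mu[h\gamma_t]\big\|\le C(u_0)\,d(t)+o(1).
\]
The function $d$ does not depend on $u_0$. So (i) follows from Lemma \ref{lem-liminf}, and (ii) from Lemma \ref{lem-subexp}.
\end{proof}

\subsection{Selection of the limit}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $u_0$ is continuous, then $h$ is continuous and positive. The map $\nu\mapsto\mu[\nu]$ is sequentially weakly continuous on non-zero measures $\nu\geq0$. So Theorem \ref{thm3} gives (i), as well as the sufficiency in (ii).

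\smallskip
\emph{Necessity in} (ii). Assume that all the solutions with continuous data converge. For $f\in C(\bar\O)$, $f\ge0$, $f\ne0$, set
\[
\nu_t(f)=\frac{(\Id-B)S_tf}{Z(t)} .
\]
By (i), $S_tf/\|S_tf\|$ converges weakly to a multiple of $R((Hf)\gamma)$. Since $\|S_tf\|\asymp Z(t)$, every cluster point of $\nu_t(f)$ is a multiple of $(Hf)\gamma$. For $f=1$ we have $\nu_t(1)\wto\beta(H1)\gamma$, where $\beta=1/\|R((H1)\gamma)\|$.

\begin{claim}\label{claim3}
If $Hf$ and $H1$ are linearly independent on $\operatorname{supp}\gamma$, then $\nu_t(f)\wto\beta(Hf)\gamma$.
\end{claim}

Indeed, let $\alpha(Hf)\gamma$ be a cluster point of $\nu_t(f)$. By linearity, $(\alpha Hf+\beta H1)\gamma$ is a cluster point of $\nu_t(f+1)$. It is therefore a multiple of $(Hf+H1)\gamma$, which forces $\alpha=\beta$. This proves the claim.

Let $x_1\ne x_2$ belong to $\operatorname{supp}\gamma$. Choose continuous functions $\zeta_1,\zeta_2\ge0$ with $\zeta_1+\zeta_2=1$ and $\zeta_i=0$ near $x_i$. Fix $i\in\{1,2\}$, and a continuous function $\phi$ with $0\le\phi\le1$, $\phi(x_i)=1$ and $\phi\zeta_i=0$. In particular $\phi(x_{3-i})=0$. For $\delta>0$, let
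\[
f_\delta=\phi\,(1-W/\delta)_+,\qquad\eta_\delta=\|Hf_\delta-f_\delta\|_\infty .
\]
Then $f_\delta=\phi$ on $\Sigma$, and $\eta_\delta\to0$ as $\delta\to0$ by \eqref{Hf}. We have $Hf_\delta(x_i)\ge1$ and $Hf_\delta(x_{3-i})\le\eta_\delta$, whereas $H1\asymp1$. So Claim \ref{claim3} applies to $f_\delta$ for small $\delta$. This independence also shows that the data $f_\delta$ and $1$ lead to different limits.

By the claim,
\[
\liminf_{t\to\infty}\frac{\|S_tf_\delta\|}{Z(t)}\ge\lim_{t\to\infty}\la1,\nu_t(f_\delta)\ra\ge\beta\la\phi,\gamma\ra>0 .
\]
By \eqref{KS}, there is thus a constant $c_1>0$, \emph{independent of $\delta$}, such that $KS_sf_\delta\ge c_1KS_s1$ for all $s$ larger than some $s_\delta$. Since $T(t)\to\infty$, we get $G_tf_\delta\ge c_1G_t1$ for large $t$. We test \eqref{dec} against $\zeta_i$ and use $\zeta_if_\delta=0$:
\[
c_1\limsup_{t\to\infty}\frac{\la\zeta_i,G_t1\ra}{Z(t)}\le\lim_{t\to\infty}\la\zeta_i,\nu_t(f_\delta)\ra=\beta\la\zeta_iHf_\delta,\gamma\ra\le\beta\eta_\delta .
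\]
Letting $\delta\to0$ and summing over $i$, we find that $d(t)\to0$. By Lemma \ref{lem-subexp}, $\ell$ is subexponential. Moreover, \eqref{dec} now gives $E_tH1/Z(t)\wto\beta(H1)\gamma$. Dividing by the positive continuous function $H1$ and normalising, we obtain $\gamma_t\wto\gamma$.

\smallskip
\emph{Proof of} (iii). For a bounded initial datum we have $h\asymp1$. So, along any sequence of times, $h\gamma_t/\la h,\gamma_t\ra\wto\delta_{x_*}$ if and only if $\gamma_t\wto\delta_{x_*}$. By the weak continuity of $R$ and of $\Id-B$, this is also equivalent to $\mu[h\gamma_t]\wto\mu[\delta_{x_*}]$. Theorem \ref{thm3} then shows that $\mu[\delta_{x_*}]$ is the only possible limit, and it gives the necessity when $\ell$ is subexponential.

Suppose that one solution $u$ with a bounded datum converges, and let $\tilde u$ be another solution with a bounded datum. By \eqref{harnack}, $\tilde u_0\le CS_1u_0$. As $\|S_t\tilde u_0\|\asymp Z(t)\asymp\|S_{t+1}u_0\|$, we get $\tilde u(t)\le Cu(t+1)$. Every element of $\omega(\tilde u_0)$ is thus a stationary measure bounded by $C\mu[\delta_{x_*}]$. By Proposition \ref{prop-stat}, it equals $\mu[\delta_{x_*}]$.

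Finally, suppose that $\gamma_t\wto\delta_{x_*}$, and let $\zeta(x)=|x-x_*|$. Then $\la\zeta,E_tH1\ra=o(\ell(t))$. Using both bounds on $KS_s1$ in \eqref{KS}, we also have
\[
\la\zeta,G_t1\ra\le\bar m\,\sup_{r\ge T}\la\zeta,\gamma_r\ra\int_T^{t-T}\ell(t-s)Z(s)\,ds\le C\sup_{r\ge T}\la\zeta,\gamma_r\ra\,\|G_t1\|=o(Z(t)).
\]
By \eqref{dec}, every cluster point $\pi=R\nu$ of $S_t1/Z(t)$ satisfies $\la\zeta,\nu\ra=0$. Hence the solution with datum $1$ converges to $\mu[\delta_{x_*}]$, and the first alternative holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm3}(ii) and Lemma \ref{lem-subexp}, it is enough to show that $\gamma_t$ converges and that $\ell(t)\sim ct^{-\alpha}(\log t)^j$ for some $c$, $\alpha$ and $j$. The complement of a neighbourhood of $\Sigma$ contributes an exponentially small amount to all the integrals below.

In case (b), the change of variables $x=x_i+t^{-1/\alpha_i}z$ shows that the integral of $e^{-tW}$ over a small ball centred at $x_i$ is equivalent to $t^{-N/\alpha_i}\int_{\R^N}e^{-W_i}$. The result follows.

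In case (a), we use the following consequence of the resolution of singularities \cite[Chapter 7]{AGV}. Let $W\ge0$ be real analytic and not identically zero near one of its zeros, and let $\phi$ be smooth and supported close enough to that point. Then $\int\phi\,e^{-tW}$ has an asymptotic expansion as $t\to\infty$ in the functions $t^{-\alpha}(\log t)^j$, where $0\le j<N$ and $\alpha$ runs through finitely many arithmetic progressions of positive rationals, independent of $\phi$.

By a partition of unity, $\int_\O\phi\,e^{-tW}$ has such an expansion for every $\phi\in C^\infty(\R^N)$. Since $\ell(t)\ge ct^{-N}$ for large $t$, the expansion of $\ell$ has a first non-zero term. Since $|\int_\O\phi\,e^{-tW}|\le\|\phi\|_{L^\infty(\O)}\ell(t)$, no larger term occurs in the expansion for $\phi$. Hence $\la\phi,\gamma_t\ra$ converges for every smooth $\phi$, and $\gamma_t$ converges weakly.
\end{proof}

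\appendix
\section{Two examples of non-convergence}

We prove Proposition \ref{prop-ex}. In both cases we construct a function $W\geq0$ with $\min W=0$ and $1/W\in L^1(\O)$. We then take $a=1+\max W-W$ and $\rho<1/I$, so that $\kappa<1$.

\begin{proof}[Proof of (a)]
Let $W(x)=x_1^2+x_2^2+w(x_3)$, where $w$ is smooth on $[-2,2]$, vanishes only at $\pm1$, and satisfies for small $z\ne0$
\[
w(-1+z)=\exp\big(-|z|^{-1/2}\big),\qquad w(1+z)=\exp\big(-|z|^{-\beta(z)}\big),\qquad\beta(z)=\tfrac12+\tfrac14\sin\log\log\tfrac1{|z|}.
\]
Both expressions are flat at $z=0$, so such a function exists. The integral of $1/W$ with respect to $(x_1,x_2)$ is at most $C(1+|\log w(x_3)|)$, which is integrable because $\beta\le3/4$.

With $s=\log(1/|z|)$, the derivative of $s\mapsto s(\frac12+\frac14\sin\log s)$ is at least $\frac12-\frac{\sqrt2}4>0$. So, for some $\delta>0$, the functions $w_\pm(z)=w(\pm1+z)$ are increasing on $(0,\delta)$ and satisfy $w_\pm(z/2)\le w_\pm(z)/2$ there. Let $J_\pm(t)=\int_0^\delta e^{-tw_\pm(z)}dz$. The last inequality gives $J_\pm(t/2)\le2J_\pm(t)$. Since $\ell(t)\sim2\pi t^{-1}(J_+(t)+J_-(t))$, Lemma \ref{lem-subexp} shows that $\ell$ is subexponential.

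For large $t$, define $z_\pm(t)\in(0,\delta)$ by $w_\pm(z_\pm)=1/t$. We have $tw_\pm\le1$ on $(0,z_\pm)$ and $tw_\pm\ge2^i$ on $(2^iz_\pm,\delta)$, so that $J_\pm\asymp z_\pm$. Now
\[
z_-=(\log t)^{-2},\qquad z_+=(\log t)^{-1/\beta(z_+)},
\]
and $1/\beta(z_+(t))$ takes each of the values $4/3$ and $4$ at arbitrarily large times. Hence the Dirac masses at $(0,0,1)$ and at $(0,0,-1)$ are both cluster points of $\gamma_t$. By Theorem \ref{thm3}(ii), the two corresponding stationary measures belong to $\omega(u_0)$ for every bounded initial datum.
\end{proof}

\begin{proof}[Proof of (b)]
Let $W(x)=F(||x|-1|)$, where the continuous function $F$ on $[0,1]$ vanishes at $0$, equals $1/j$ on $[2r_{j+1},r_j]$, and is affine on $[r_{j+1},2r_{j+1}]$, for every $j\ge1$. The radii are chosen by induction, starting from $r_1=1$. Once $r_1,\dots,r_j$ are known, $F$ is known on $[r_j,1]$, and $F>1/j$ on $(r_j,1]$. We can therefore choose $s_j\ge j/r_j$ such that
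\[
\int_{r_j}^1e^{-s_jF(r)}\,dr\le r_je^{-s_j/j},
\]
and we set $r_{j+1}=\frac14r_je^{-s_j/j}$.

We have $\int_0^11/F\le\sum_j(j+1)r_j<\infty$, and by symmetry $\gamma_t\wto\frac12(\delta_{-1}+\delta_1)$. Since $\ell(t)=4\int_0^1e^{-tF}$, we also have $\ell(s_j)\le10\,r_je^{-s_j/j}$, and $\ell(s)\ge2r_je^{-s/j}$ for all $s\geq 0$. Thus
\[
\int_0^{s_j}\ell(s)\ell(s_j-s)\,ds\ge4r_j^2s_je^{-s_j/j}\ge\frac{2j}5\,\ell(s_j).
\]
So $\ell$ is not subexponential, and we conclude by Theorem \ref{thm4}(ii).
\end{proof}

\end{document}
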